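\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf A Short Proof that Almost All\\[2pt]
3-Interval Exchange Transformations are Whirly}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Y. Wu proved, using Rauzy--Veech induction, that almost every 3-interval
exchange transformation with permutation $(3,2,1)$ is whirly. We give a short
elementary proof, based on counting the points of a rational rotation orbit
that lie in an interval. The same proof shows that these transformations are
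uniformly whirly, with an explicit constant.
\end{abstract}

\bigskip

Exchanges of three intervals are first return maps of circle rotations.
A. Katok and A. Stepin \cite{KS} combined this fact with rational
approximation to prove that almost all of them are weakly mixing. Much later,
A. Avila and G. Forni \cite{AF} obtained almost sure weak mixing for every
irreducible permutation that is not a rotation.

The whirly property was introduced by E. Glasner, B. Tsirelson and B. Weiss
\cite{GTW} as an obstruction to realizing a Polish group action pointwise.
Glasner and Weiss \cite{GW} showed that whirly automorphisms are weakly mixing
and form a residual set. Recently I. Kousek, V. Saavedra-Araya and R. Zelada
\cite{KSZ} showed that the property can always be observed along a single
rigidity sequence. Y. Wu \cite{Wu} proved that almost all 3-interval exchanges
with permutation $(3,2,1)$ are whirly. His proof, the only earlier one we know,
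uses the ergodicity of Veech's induction map, an identity for return times
along paths in the Rauzy graph, estimates on Rokhlin towers, and a density
point argument.

Here we work with the rotation instead, and need none of these tools. Besides
basic measure theory we use three textbook facts: irrational rotations are
ergodic, the mean ergodic theorem, and almost every number has unbounded
partial quotients. Section~1 contains the definitions and the statement. In
Section~2 we choose the parameters. In Section~3 we compute one limit and read
the theorem off from it.

\section{Introduction}

Let $\Lambda_3$ be the cone of vectors $\lambda=(\lambda_1,\lambda_2,\lambda_3)$
with positive entries, and let $\pi=(3,2,1)$. Cut
$X=[0,\lambda_1+\lambda_2+\lambda_3)$ into consecutive half-open intervals
$I_1,I_2,I_3$ of lengths $\lambda_1,\lambda_2,\lambda_3$. The interval exchange
$T=T_{\lambda,\pi}$ puts them in the reverse order:
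\begin{equation}\label{iet}
Tx=\begin{cases}
x+\lambda_2+\lambda_3, & x\in I_1,\\
x+\lambda_3-\lambda_1, & x\in I_2,\\
x-\lambda_1-\lambda_2, & x\in I_3.
\end{cases}
\end{equation}
It preserves the normalized Lebesgue measure $\mu$ on $X$.

\medskip\noindent{\bf Whirly automorphisms.}
The weak topology on the group of automorphisms of $(X,\mu)$ is given by the
metric
\[
d(S,S')=\sum_{j\ge1}2^{-j}\mu(SE_j\,\triangle\,S'E_j),
\]
where $(E_j)$ is a generating sequence of measurable sets. Our argument works
for any choice of $(E_j)$. Put $U_\e=\{S: d(S,\Id)<\e\}$. An automorphism $T$
is \emph{rigid} if $T^n\to\Id$ along some sequence $n\to\infty$.

\begin{definition}[Whirly \cite{GW}; Uniformly Whirly \cite{Wu}]
For $\e>0$ and measurable sets $E,F$, let
\[
w_\e(E,F)=\sup\{\mu(T^nE\cap F): T^n\in U_\e\}.
\]
A rigid automorphism $T$ is \emph{whirly} if $w_\e(E,F)>0$ for all $\e>0$ and
all $E,F$ of positive measure. It is \emph{uniformly whirly} if $w_\e(E,F)$ has
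a positive lower bound depending only on $\e$, $\mu(E)$ and $\mu(F)$.
\end{definition}

The first assertion below is the main theorem of \cite{Wu}. The second comes
out of our proof at no extra cost.

\begin{theorem}\label{main}
For Lebesgue almost every $\lambda\in\Lambda_3$, the transformation
$T_{\lambda,\pi}$ is whirly. In fact it is uniformly whirly: it is rigid, and
\[
w_\e(E,F)\ \ge\ \e\,\mu(E)\,\mu(F)
\]
for all $0<\e\le1$ and all measurable $E,F\subset X$.
\end{theorem}

\noindent{\bf Outline of the proof of Theorem \ref{main}.}
The map $T$ is induced on $[0,\beta)$ by the rotation through an angle
$\alpha$. If $\alpha$ is very close to $p/q$, then $q$ steps of the rotation
almost return every point to its place. For most points they amount to
$\lfloor q\beta\rfloor$ or $\lfloor q\beta\rfloor+1$ steps of $T$. The second
case occurs with frequency close to the fractional part of $q\beta$, which we
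can make close to any given $\delta$. Repeating this $k$ times, we get powers
of $T$ that converge weakly to $(1-\delta)\,\Id+\delta\,T^{-k}$. For small
$\delta$ the first term keeps these powers near the identity. For a suitable
$k$ the second term carries part of $E$ into $F$.

\section{The Parameters of a Three Interval Exchange Transformation}

We identify the circle with $[0,1)$. We write $|B|$ for the Lebesgue measure of
a set $B$, and $\fr{t}$ for the fractional part of a number $t$.

Rescaling $\lambda$ gives an isomorphic transformation, so we assume
$\lambda_1+2\lambda_2+\lambda_3=1$. Set
\[
\alpha=\lambda_2+\lambda_3,\qquad \beta=1-\lambda_2,\qquad
Rx=x+\alpha \bmod 1 .
\]
Then $\lambda=(\beta-\alpha,\,1-\beta,\,\alpha+\beta-1)$, so $(\alpha,\beta)$
are affine coordinates on this cross-section of $\Lambda_3$. It therefore
suffices to prove the theorem for almost every $(\alpha,\beta)$.

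We have $X=[0,\beta)$ and $RI_2=[\beta,1)$. By \eqref{iet}, $T=R$ on
$I_1\cup I_3$ and $T=R^2$ on $I_2$. Thus $T$ is the first return map of $R$ to
$X$. In particular, if $x$ and $R^Nx$ both lie in $X$, then
\begin{equation}\label{return}
R^Nx=T^rx,\qquad\text{where } r=\#\{0\le j<N: R^jx\in X\}.
\end{equation}
If $\alpha$ is irrational, then $T$ is ergodic. Indeed, $R$ is ergodic, and
each $T$-invariant set $B$ is the intersection of $X$ with the $R$-invariant
set $B\cup R(B\cap I_2)$.

We shall use two standard properties of a fixed measurable set $B$ in the
circle:
\begin{align}
|B\,\triangle\,(B+t)|&\longrightarrow 0 &&(t\to0),\label{shift}\\
|\{x\in B:\fr{qx}\in J\}|&\longrightarrow |J|\,|B| &&(q\to\infty),\label{fejer}
\end{align}
the second uniformly over intervals $J\subset[0,1)$. Both are clear when $B$ is
a finite union of intervals, and follow in general by approximating $B$ in
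measure by such unions.

\begin{lemma}\label{typical}
For almost every $(\alpha,\beta)$, the number $\alpha$ is irrational, and for
every $\delta\in[0,1]$ there is a sequence of reduced fractions $p/q$ along
which
\begin{equation}\label{approx}
q\to\infty,\qquad q^2\,|\alpha-p/q|\to0,\qquad \fr{q\beta}\to\delta .
\end{equation}
\end{lemma}

\begin{proof}
Almost every $\alpha$ is irrational with unbounded partial quotients $a_i$
\cite[Theorem 29]{Kh}, and its convergents satisfy
$q_i^2|\alpha-p_i/q_i|<1/a_{i+1}$. Fix such an $\alpha$, and a subsequence of
convergents $p/q$ satisfying the first two conditions in \eqref{approx}.

Let $N\ge1$, and let $J\subset(0,1)$ be a nonempty open interval with rational
endpoints. Let $B$ be the set of $\beta$ such that $\fr{q\beta}\notin J$ for
all $q>N$ in our subsequence. Then \eqref{fejer} gives $0=|J|\,|B|$, so $B$ is
null. If $\beta$ lies outside these countably many null sets, every
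$\delta\in[0,1]$ is a limit point of $\fr{q\beta}$.

Finally, Fubini's theorem applies, because the required property of
$(\alpha,\beta)$ is Borel. It says that $\alpha$ is irrational and that, for
all $N$ and $J$ as above, some reduced fraction has $q>N$,
$q^2|\alpha-p/q|<1/N$ and $\fr{q\beta}\in J$.
\end{proof}

\section{Whirly Three Interval Exchange Transformations}

\begin{lemma}\label{limit}
Let $p/q$ run through reduced fractions satisfying \eqref{approx}. Fix $k\ge1$
and put $n=k\lfloor q\beta\rfloor$. Then, for all measurable $E,F\subset X$,
\begin{equation}\label{key}
\mu(T^nE\cap F)\longrightarrow(1-\delta)\,\mu(E\cap F)+\delta\,\mu(E\cap T^kF).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\{x\in[0,1):\fr{qx}<\fr{q\beta}\}$ and $\eta=kq\,|\alpha-p/q|$. Let $D$
be the set of points of the circle at distance at most $\eta$ from
$\{0,\beta\}+\frac1q\mathbb Z$. By \eqref{approx}, $|D|\le4q\eta\to0$. Put
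$S=R^{kq}$; this is a rotation through $\pm\eta$.

\medskip\noindent{\bf Claim 1.}
{\it The number of indices $0\le j<kq$ for which $x+jp/q \bmod 1$ lies in $X$
is $n+k$ if $x\in A$, and $n$ if $x\notin A$.}

\smallskip
Since $p/q$ is reduced, this orbit runs $k$ times through the points
$(i+\fr{qx})/q$, $0\le i<q$. Such a point lies in $X$ exactly when
$i+\fr{qx}<\lfloor q\beta\rfloor+\fr{q\beta}$. This holds for
$\lfloor q\beta\rfloor+1$ values of $i$ if $x\in A$, and for
$\lfloor q\beta\rfloor$ values otherwise.

\medskip\noindent{\bf Claim 2.}
{\it Let $x\in X\setminus D$. Then $Sx=T^{n+k}x$ if $x\in A$, and $Sx=T^nx$ if
$x\notin A$.}

\smallskip
For $0\le j\le kq$, the point $x+jp/q$ is within $\eta$ of $R^jx$, and is more
than $\eta$ away from both endpoints of $X$. So these two points are either
both in $X$ or both outside $X$. Taking $j=kq$ shows that $Sx\in X$. Claim~2
now follows from Claim~1 and \eqref{return}.

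\medskip
By Claim~2, for $x\in X\setminus D$ the condition $T^nx\in F$ means $Sx\in F$
if $x\notin A$, and $Sx\in T^kF$ if $x\in A$. Therefore
\begin{align*}
|E\cap T^{-n}F|
&=|(E\cap S^{-1}F)\setminus A|+|E\cap S^{-1}(T^kF)\cap A|+o(1)\\
&=|(E\cap F)\setminus A|+|E\cap T^kF\cap A|+o(1)\\
&=(1-\delta)\,|E\cap F|+\delta\,|E\cap T^kF|+o(1).
\end{align*}
The first line uses $|D|\to0$. The second uses \eqref{shift} for the fixed sets
$F$ and $T^kF$. The third uses \eqref{fejer} with $J=[0,\fr{q\beta})$. Dividing
by $\beta$ gives \eqref{key}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $(\alpha,\beta)$ be as in Lemma~\ref{typical}, so that Lemma~\ref{limit}
applies for every $\delta\in[0,1]$ and every $k\ge1$. Taking $F=E$ in
\eqref{key}, we get
\[
\mu(T^nE\,\triangle\,E)=2\mu(E)-2\mu(T^nE\cap E)
\longrightarrow\delta\,\mu(T^kE\,\triangle\,E)\le\delta .
\]
Hence $\limsup d(T^n,\Id)\le\delta$, whatever the value of $k$. The choice
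$\delta=0$ shows that $T$ is rigid.

Now let $0<\delta<\e\le1$. Then $T^n\in U_\e$ for all large $q$, so \eqref{key}
gives
\[
w_\e(E,F)\ge\delta\,\mu(E\cap T^kF)\qquad\text{for every }k\ge1 .
\]
Since $T$ is ergodic, the averages of $\mu(E\cap T^kF)$ over $1\le k\le K$ tend
to $\mu(E)\mu(F)$ as $K\to\infty$. Thus $w_\e(E,F)\ge\delta\,\mu(E)\mu(F)$, and
it remains to let $\delta$ increase to $\e$.
\end{proof}

A whirly near action of a Polish group has no nontrivial spatial factor
\cite[Proposition 3.3]{GTW}. So we also recover the corollary drawn in
\cite{Wu}.

\begin{corollary}
For almost every $\lambda\in\Lambda_3$, the near action of the weak closure of
the powers of $T_{\lambda,\pi}$ has no nontrivial spatial factor.
\end{corollary}

\section*{Comments and Acknowledgements}

The passage to a rotation, and its approximation by $p/q$ with control of
$q\beta$, go back to Katok and Stepin \cite{KS}. The last condition in
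\eqref{approx} is a weak form of Weyl's theorem that, for any increasing
sequence of integers $q$, the numbers $\fr{q\beta}$ are equidistributed for
almost every $\beta$. Property \eqref{fejer} is a case of Fej\'er's lemma.

Limits of the kind in Lemma~\ref{limit} are well known, and we claim no novelty
for their existence. They reflect approximation by two towers whose heights
differ by one, which J. Chaika and A. Eskin \cite{CE} use to construct
self-joinings of typical 3-interval exchanges. E. H. El Abdalaoui,
M. Lema\'nczyk and T. de la Rue \cite{ALR} obtain weak limits of powers from
the distribution of return times in a general setting, and P. Berk \cite{Berk}
applies their result to 3-interval exchanges. The idea of repeating a
discrepancy of one in the return times, so as to reach an arbitrary power of
$T$, is already in \cite{Wu}. None of these results is assumed above.

The contribution of this note is the observation that \eqref{key}, with
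$\delta$ small and independent of $k$, immediately gives the uniformly whirly
property, together with the direct count that proves \eqref{key}. The argument
relies on the underlying rotation, and does not settle the question raised in
\cite{Wu} for four or more intervals.

\end{document}
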